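# Parity classes of representations of inner forms of GL(n) and of their Langlands parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group act on the representations of $\mathrm{GL}_m(D)$ through automorphisms of the local field and the contragredient. Every irreducible representation fixed by the group defines a class in $H^2$, which we express in terms of its Langlands parameter. In particular, we determine the parity of every conjugate self-dual irreducible representation, in every characteristic. This extends theorems of Mieda and Takanashi.

## 1. Introduction

Let $F$ be a non-archimedean local field, $D$ a central division algebra of degree $d$ over $F$, and $n=md$. The local Langlands and Jacquet–Langlands correspondences attach to an irreducible representation $\pi$ of $G=\mathrm{GL}_m(D)$ an $n$-dimensional representation $\phi=\mathrm{rec}(\pi)$ of $L_F=W_F\times \mathrm{SL}_2(\mathbb C)$. A self-dual irreducible representation has a parity $C=\pm1$, according as it is orthogonal or symplectic. For self-dual discrete series in characteristic $0$, Prasad and Ramakrishnan [PR, Theorem A] proved that
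$$C_\pi=(-1)^{n-m}C_\phi^{\,m}.\tag{1.1}$$

Mieda [Mi] posed the analogous problem for representations that are conjugate self-dual with respect to a separable quadratic extension $F/F^+$. Here one must first lift the Galois involution to $G$. With the lifts constructed in the papers cited, the following is known.

**Theorem 1.1.** *Let $\pi$ be a conjugate self-dual discrete series representation.*

1. ([Mi, Theorem 2.12]) *If $F/F^+$ is tame, $m=1$, $\operatorname{inv}D=1/n$ and $\phi$ is trivial on $\mathrm{SL}_2(\mathbb C)$, then $C_\pi=(-1)^{n-1}C_\phi$.*
2. ([Ta, Main Theorem]) *If $F$ is $p$-adic and $\operatorname{inv}D=r/d$ with $0<r<d$, then $C_\pi=((-1)^{n-1}C_\phi)^{mr}$.*

We remove the restrictions on $\pi$ and on the characteristic, and we replace the involution by an arbitrary finite group. Let $F/F^+$ be any finite Galois extension and
$$\Gamma\subset \mathrm{Gal}(F/F^+)\times\{\pm1\}$$
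any subgroup, with second projection $\varepsilon$. The element $-1$ acts on representations as the contragredient. Fix $\lambda\in\mathbb Q$ lifting $\operatorname{inv}D$. Then $M_m(D)$ is the centralizer of $F$ in a central simple $F^+$-algebra $B$ of invariant $\lambda/[F:F^+]$, and the normalizer of $F$ in $B^\times$ lifts the Galois action.

An irreducible $\pi$ fixed by $\Gamma$ has a *parity class*
$$C_\pi\in H^2(\Gamma,\mathbb C^\times_\varepsilon),$$
where $\gamma$ acts on $\mathbb C^\times_\varepsilon=\mathbb C^\times$ by $z\mapsto z^{\varepsilon(\gamma)}$. Its parameter defines a class $C_{\phi,\lambda}$ in the same group, by means of the character $\det^\lambda$ of $\mathrm{Aut}(\phi)$. Let $\kappa$ be the pull-back by $\varepsilon$ of the non-trivial class for the group $\{\pm1\}$.

**Theorem 1.2 (Main theorem, Theorem 2.7).** *Let $F$ have any characteristic. For every irreducible smooth representation $\pi$ of $\mathrm{GL}_m(D)$ fixed by $\Gamma$,*
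$$C_\pi=\kappa^{\,n-m}\,C_{\phi,\lambda}.$$
*For discrete series this reads $C_\pi=(\kappa^{n-1}C_\phi)^{n\lambda}$.*

In the conjugate self-dual case the formula becomes
$$C_\pi=(-1)^{\,n-m+\lambda n^-},$$
where $n^-$ is the total dimension of the conjugate symplectic constituents of $\phi$ (Corollary 4.1). This holds for all irreducible $\pi$, and it covers wild extensions in characteristic $2$. For larger $\Gamma$ the class is in general not determined by the signs attached to involutions (Remark 4.3). It detects whether $\phi$ descends to $\mathrm{GL}_n$ or to a unitary group over $F^+$ (Corollary 4.2). For $n=1$ the theorem follows directly from the Shafarevich–Weil theorem.

The proof goes as follows. Intertwining operators reduce it to discrete series. Suppose first that $F$ is $p$-adic and $\Gamma$ acts faithfully on $F$. After a twist, $\phi$ is a base change from $\mathrm{GL}_n$ or $\mathrm U_n$ over $F^+$, and a global product formula compares $\pi$ with the Steinberg representation. If $\Gamma$ contains the contragredient itself, we globalize without preserving self-duality. A Shintani character identity then shows that the resulting extension of $\pi$ is independent of the globalization, which restores the self-duality locally. Close fields give positive characteristic.

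The product formula method is that of [PR]. In the quadratic case, the algebra $B$ and the use of Mok's classification [Mo] come from [Ta], and the Steinberg computation from [Mi, Remark 2.13]. Signs of Langlands quotients were studied in [RS]. Our comparison of trace formulas is modelled on [AC]. For $\varepsilon=1$, an equality of this shape is suggested by Kaletha's conjectures for disconnected groups [Ka]. We use (1.1) as an input, but not Theorem 1.1. Symmetries involving a twist by a character are not treated.

Section 2 defines the parity classes, Section 3 proves the main theorem, and Section 4 derives the consequences above.

**Notation.** Representations are complex, and "discrete series" means essentially square-integrable. Cocycles are normalized. The Artin map $\mathrm{Art}_F\colon F^\times\to W_F^{\rm ab}$ sends uniformizers to arithmetic Frobenius elements, and rec is normalized accordingly. We identify characters of $F^\times$ and of $W_F$ by $\mathrm{Art}_F$.

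## 2. Parity classes of symmetric representations

### 2.1. Definitions and first properties

Let $\Gamma$ be a finite group with a character $\varepsilon\colon\Gamma\to\{\pm1\}$, and put $H(\Gamma)=H^2(\Gamma,\mathbb C_\varepsilon^\times)$. We write $\kappa$ both for the following cocycle and for its class: $\kappa(\gamma,\gamma')=-1$ if $\varepsilon(\gamma)=\varepsilon(\gamma')=-1$, and $\kappa(\gamma,\gamma')=1$ otherwise.

Consider an extension $1\to G\to\tilde G\to\Gamma\to1$ of topological groups with $G$ open. Write $\bar x\in\Gamma$ for the image of $x\in\tilde G$, and put $\varepsilon(x)=\varepsilon(\bar x)$. Let $(\pi,V)$ be an admissible representation of $G$, or a finite-dimensional semisimple one if $G=L_F$. Put $V^{1}=V$ and $V^{-1}=V^\vee$. The group $\Gamma$ acts on isomorphism classes by $\bar x\cdot\pi=\pi^{\varepsilon(x)}\circ\mathrm{Int}(x)^{-1}$. We call $\pi$ *symmetric* if its class is fixed.

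Give $\mathbf V=V\oplus V^\vee$ the symmetric bilinear form which extends the natural pairing and makes both summands isotropic. An automorphism $a$ of $V$ commuting with $G$ acts on $\mathbf V$ by $a\oplus{}^ta^{-1}$. In particular, a scalar $z$ acts by $z\oplus z^{-1}$.

**Definition 2.1.** An *$x$-operator* is an isometry $T$ of $\mathbf V$ such that $T(V^{\pm1})=V^{\pm\varepsilon(x)}$ and $Tg=(xgx^{-1})T$ for $g\in G$. For $c\in Z^2(\Gamma,\mathbb C^\times_\varepsilon)$, a *$c$-structure* on $\pi$ is a family of $x$-operators $(T_x)_{x\in\tilde G}$ with
$$T_g=g\quad(g\in G),\qquad T_xT_y=c(\bar x,\bar y)T_{xy}.$$

If $\pi$ is unitary, a family of operators $R_x$ on $V$ is called *semi-unitary* if $R_x$ is unitary for $\varepsilon(x)=1$ and antiunitary for $\varepsilon(x)=-1$.

**Lemma 2.2.** *Let $\pi$ be irreducible and symmetric.*

1. *The cocycles $c$ for which $\pi$ has a $c$-structure form one class $C_\pi\in H(\Gamma)$.*
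2. *To conclude that $C_\pi=[c]$, it suffices that each $T_x$ multiply the form by a positive number, and that the two displayed identities hold on each summand up to positive factors.*
3. *If $\pi$ extends to a semi-unitary representation of $\tilde G$, then $C_\pi=1$.*

*Proof.* (1) Choose coset representatives $x_\gamma$ and $x_\gamma$-operators $T_{x_\gamma}$, with $x_1=1$ and $T_1=1$. Put $T_{gx_\gamma}=gT_{x_\gamma}$. By Schur's lemma $T_xT_yT_{xy}^{-1}$ is a scalar, and it depends only on $(\bar x,\bar y)$. It is a cocycle because $T_xzT_x^{-1}=z^{\varepsilon(x)}$. Rescaling the $T_{x_\gamma}$ changes it by an arbitrary coboundary.

(2) Multiply each $T_{x_\gamma}$ by a positive number to make it an isometry. The cocycle obtained as in (1) differs from $c$ by a cocycle with values in $\mathbb R_{>0}$. This is a coboundary, since $\mathbb R_{>0}$ is uniquely divisible.

(3) Identify $V^\vee$ with $\bar V$. Let $T_x(v,\bar w)$ be $(R_xv,\overline{R_xw})$ if $\varepsilon(x)=1$, and $(R_xw,\overline{R_xv})$ otherwise. This is a $1$-structure. ∎

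**Remark 2.3.**

1. The class $C_\pi$ is compatible with restriction to subgroups of $\Gamma$. Tensoring structures shows that it is multiplicative under twists by symmetric characters. It is likewise multiplicative for exterior tensor products, taken with respect to fibre products over $\Gamma$.
2. Suppose that $\varepsilon$ is bijective, so that $H(\Gamma)=\{1,\kappa\}$, which we identify with $\{\pm1\}$. Take $x\notin G$ and put $\tau=\mathrm{Int}(x)$, $t=x^2$. Then $T_x^2=C_\pi t$. The form $\beta(v,w)=\langle T_xw,v\rangle$ satisfies $\beta(\tau(g)v,gw)=\beta(v,w)$ and $\beta(tw,v)=C_\pi\beta(v,w)$. Thus $C_\pi$ is the parity of [Mi, §2.1].
3. Let $\tilde G_0$ be the preimage of $\ker\varepsilon$. A $\kappa^e$-structure restricts on $\tilde G_0$ to a representation extending $\pi$, and it is also a $\kappa^e$-structure on that extension. Hence $C_\pi=\kappa^e$ if and only if $\pi$ has an extension to $\tilde G_0$ which, when $\varepsilon\ne1$, is conjugate self-dual of parity $(-1)^e$.

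**Lemma 2.4.** *Let $\pi$ be irreducible, with a non-degenerate invariant bilinear form $\beta$ of sign $(-1)^e$. Suppose that linear operators $R_x$ preserve $\beta$, extend $\pi$, and satisfy $R_xR_y=a(\bar x,\bar y)R_{xy}$ with $a\in Z^2(\Gamma,\{\pm1\})$. Then $C_\pi=[a]\kappa^e$.*

*Proof.* The isomorphism $V\to V^\vee$ defined by $\beta$ extends to an isometry $\iota$ of $\mathbf V$ with $\iota^2=(-1)^e$. It commutes with all $R_x\oplus{}^tR_x^{-1}$. Take $T_x$ to be this last operator, composed with $\iota$ when $\varepsilon(x)=-1$. ∎

### 2.2. Central simple algebra setting

Let $F/F^+$ be a Galois extension of non-archimedean local fields, with group $\Delta$ of order $k$. Let $\Gamma\subset\Delta\times\{\pm1\}$ be a subgroup. Fix $\lambda=r/d\in\mathbb Q$ in lowest terms and $m\ge1$. Put
$$n=md,\qquad s=n\lambda=mr.$$
Since $r$ and $d$ are not both even, $n-m\equiv s(n-1)\pmod 2$.

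For a finite Galois extension $E/F^+$, choose lifts $w_g\in W_{F^+}$ of the elements $g\in\mathrm{Gal}(E/F^+)$, and put
$$u_E(g,h)=\mathrm{Art}_E^{-1}(w_gw_hw_{gh}^{-1}).$$
By the Shafarevich–Weil theorem [AT], this cocycle has invariant $1/[E:F^+]$.

From now on let $E/F$ be unramified of degree $d$. It is Galois over $F^+$, and $\mathrm{Gal}(E/F)$ is central in $\mathrm{Gal}(E/F^+)$. The crossed product
$$B_1=\bigoplus_gEe_g,\qquad e_ga=g(a)e_g,\qquad e_ge_h=u_E(g,h)^re_{gh},$$
has invariant $\lambda/k$. The centralizer $D$ of $F$ in $B_1$ is the division algebra of invariant $\lambda$. Put $\mathcal N=\bigsqcup_gE^\times e_g$ and $B=M_m(B_1)$.

**Definition 2.5.** We put $G=\mathrm{GL}_m(D)$ and
$$\tilde G=\{(b,\gamma)\in B^\times\times\Gamma: bab^{-1}=\gamma(a)\text{ for }a\in F\},\qquad \tilde L=L_{F^+}\times_\Delta\Gamma .$$

These are extensions of $\Gamma$ by $G$ and by $L_F$. By Skolem–Noether, any other model of $F\subset B$ gives an isomorphic extension. Neither group changes if we replace $F^+$ by $F^\Gamma$ and $B$ by the centralizer of $F^\Gamma$. So we may always assume that $\Gamma$ maps onto $\Delta$.

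We recall rec from [ABPS, §2]. Parabolic induction of unitary discrete series is irreducible. Hence an irreducible $\pi$ is the Langlands quotient attached to a unique multiset of discrete series $\delta_i$ of groups $\mathrm{GL}_{m_i}(D)$. Then $\mathrm{rec}(\pi)=\bigoplus\phi_i$, where $\phi_i$ is the irreducible parameter, of dimension $m_id$, of the Jacquet–Langlands transfer of $\delta_i$. The map rec is injective. It commutes with twists and contragredients and, by transport of structure, with $\Delta$. Thus $\pi$ is symmetric if and only if $\phi=\mathrm{rec}(\pi)$ is.

The group $\mathrm{Aut}(\phi)$ is a product of general linear groups, and every constituent of $\phi$ has dimension divisible by $d$. So $\mathrm{Aut}(\phi)$ has a unique algebraic character $\det^\lambda$ whose $d$-th power is $\det^r$.

**Definition 2.6.** For symmetric $\phi$, choose $x$-operators $T_x$ ($x\in\tilde L$) with $T_1=1$ and $T_{gx}=gT_x$ for $g\in L_F$. Let $C_{\phi,\lambda}\in H(\Gamma)$ be the class of
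$$(\bar x,\bar y)\mapsto{\det}^\lambda(T_xT_yT_{xy}^{-1}).$$

The uniqueness of $\det^\lambda$ gives $\det^\lambda(T_xaT_x^{-1})=\det^\lambda(a)^{\varepsilon(x)}$. Hence this is a cocycle, and its class is independent of the choices. If $\phi$ is irreducible, then $C_{\phi,\lambda}=C_\phi^s$.

**Theorem 2.7.** *For every symmetric irreducible representation $\pi$ of $G$, with parameter $\phi$, we have $C_\pi=\kappa^{n-m}C_{\phi,\lambda}$.*

We first deal with characters and with the Steinberg representation.

**Lemma 2.8.** *There are $x_\gamma\in B^\times$ inducing $\gamma\in\Delta$ on $F$, with $x_1=1$, such that*
$$\mathrm{Nrd}(x_\gamma x_{\gamma'}x_{\gamma\gamma'}^{-1})=u_F(\gamma,\gamma')^s.$$

*Proof.* Using scalar matrices, we may assume $m=1$. Since $\mathrm{Nrd}\colon G\to F^\times$ is surjective, it suffices to prove the identity in $H^2(\Delta,F^\times)$.

Define a homomorphism $j\colon W_{F^+}\to\mathcal N$ by $j(ww_g)=\mathrm{Art}_E^{-1}(w)^re_g$ for $w\in W_E$. For $w\in W_F$, right multiplication by $j(w)$ on the left $E$-space $D$ is monomial in the basis $(e_g)$. Its determinant is
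$$\mathrm{Nrd}\,j(w)=\mathrm{sgn}(w)\,\mathrm{Art}_E^{-1}(\mathrm{Ver}\,w)^r=\mathrm{sgn}(w)\,\mathrm{Art}_F^{-1}(w)^r .$$
Here Ver is the transfer, and sgn is the sign of translation on $\mathrm{Gal}(E/F)$.

The elements $j(w_\gamma)$ therefore give the product of $u_F^r$ and the transgression of sgn. The transgression becomes trivial on inflation to $H^2(\mathrm{Gal}(E/F^+),E^\times)$, and this inflation is injective by Hilbert 90. ∎

**Lemma 2.9.**

1. *If $\chi$ is a symmetric character of $F^\times$, then $C_{\chi\circ\mathrm{Nrd}}=C_\chi^s$. So the validity of Theorem 2.7 for a discrete series is unchanged on twisting by $\chi$.*
2. *If $\Gamma\to\Delta$ is bijective, every element of $H(\Gamma)$ is $C_\chi$ for some symmetric $\chi$ of finite order.*

*Proof.* For a one-dimensional representation, take each $T_{x_\gamma}$ to be the identity or the swap of $\mathbb C\oplus\mathbb C$. This shows that its class is the inverse of the push-out of the extension class. Lemma 2.8 now gives (1).

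For (2), take a cohomologically trivial open submodule $U\subset\mathcal O_F^\times$ [Se, §1.4] and put $X=F^\times/U$. By the Tate–Nakayama theorem, cup product with $u_F$ is an isomorphism
$$\hat H^{-3}(\Gamma,\mathbb Z_\varepsilon)\to\hat H^{-1}(\Gamma,X\otimes\mathbb Z_\varepsilon).$$
Dually, push-out of $u_F$ is an isomorphism
$$\hat H^0(\Gamma,\mathrm{Hom}(X,(\mathbb Q/\mathbb Z)_\varepsilon))\to H^2(\Gamma,(\mathbb Q/\mathbb Z)_\varepsilon)=H(\Gamma).$$
The characters obtained have finite order because $X$ is finitely generated. ∎

**Example 2.10.** The group $\tilde G$ acts on the set of minimal parabolic subgroups of $G$, hence on the Steinberg representation $\mathrm{St}$ with real coefficients. The invariant inner product is unique up to a positive factor, so $\tilde G$ preserves it. Lemma 2.4 gives $C_{\rm St}=1$. The parameter of $\mathrm{St}$ is the representation $\mathrm{Sym}^{n-1}$ of $\mathrm{SL}_2(\mathbb C)$, whose class is $\kappa^{n-1}$ by the same lemma.

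## 3. Proof of the main theorem

### 3.1. Reduction to discrete series

**Proposition 3.1.** *If Theorem 2.7 holds for discrete series, for all $m$ and all subgroups of $\Gamma$, then it holds for all irreducible representations.*

*Proof.* Let $(\delta_i)_{i\in I}$ be the multiset attached to $\pi$. We take for $I$ the set of pairs $(\delta,j)$, with $j$ between $1$ and the multiplicity of $\delta$. The group $\Gamma$ acts on $I$ through the first coordinate. Let $\Gamma_i$ be the stabilizer of $i$. We shall prove
$$C_\pi=\prod_{i\in\Gamma\backslash I}\mathrm{Cor}_{\Gamma_i}^\Gamma C_{\delta_i},\qquad C_{\phi,\lambda}=\prod_{i\in\Gamma\backslash I}\mathrm{Cor}_{\Gamma_i}^\Gamma C_{\phi_i}^{\,m_ir}.\tag{3.1}$$
This suffices, because $\mathrm{Cor}_{\Gamma_i}^\Gamma\kappa=\kappa^{[\Gamma:\Gamma_i]}$.

*The Levi subgroup.* Let $M=\prod_i\mathrm{GL}_{m_i}(D)$ and $\sigma=\boxtimes_i\delta_i$. Let $\tilde M$ consist of the $(b,\gamma)\in\tilde G$ such that the non-zero blocks of $b$ are in the positions $(\gamma i,i)$. It is an extension of $\Gamma$ by $M$.

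For $y$ above $\gamma$ in the extension of $\mathrm{GL}_{m_i}(D)$, choose an isometry $T_{i,y}\colon\mathbf V_i\to\mathbf V_{\gamma i}$ satisfying the conditions for a $y$-operator. Arrange that $T_{i,1}=1$ and $T_{i,gy}=gT_{i,y}$. Then
$$T_{\gamma'i,y}\,T_{i,y'}=c_{\gamma\gamma'i}(\gamma,\gamma')\,T_{i,yy'}$$
for a cocycle $(c_i)$ with values in $(\mathbb C_\varepsilon^\times)^I$. Under Shapiro's lemma its class corresponds to the classes $C_{\delta_i}$, and the product over an orbit induces corestriction. The tensor products of the $T_{i,y}$ form a $c$-structure $(T^\sigma_x)_{x\in\tilde M}$ on $\sigma$, with $c=\prod_ic_i$. So $[c]$ is the first product in (3.1).

The same construction for the $\phi_i$, with direct sums in place of tensor products, proves the second formula. Indeed, $\det^\lambda$ restricts to $(z_i)\mapsto\prod z_i^{m_ir}$ on $(\mathbb C^\times)^I\subset\mathrm{Aut}(\phi)$. It remains to prove $C_\pi=[c]$.

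*Intertwining operators.* Write $\sim$ for equality up to a positive factor. Let $e_i\in\mathbb R$ be such that $\delta_i\otimes|\mathrm{Nrd}|^{-e_i}$ is unitary. Then $e_{\gamma i}=\varepsilon(\gamma)e_i$.

Parabolic subgroups with Levi factor $M$ correspond to total orders on $I$. We use only the orders in which $(\delta,1)<(\delta,2)<\cdots$ for every $\delta$. This set of orders is $\Gamma$-stable. Call a pair $(P,Q)$ *regular* if $e_i\ge e_j$ whenever $i$ precedes $j$ for $P$ and follows $j$ for $Q$.

We use the standard operators $J_{Q|P}(\sigma)\colon\mathrm{Ind}_P\sigma\to\mathrm{Ind}_Q\sigma$ of [Wa, §§IV.1–IV.3]. Each is a product of rank one operators, one for each reversed pair $\{i,j\}$. The rank one operator converges if $e_i>e_j$. If $e_i=e_j$, then $\delta_i\not\cong\delta_j$ by our choice of orders. In that case the operator has no pole, is non-zero, and is Hermitian adjoint to the reverse operator, so the composite of the two is a positive scalar.

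Hence $J_{Q|P}(\sigma)$ is defined for regular pairs. Its transpose is $\sim J_{P|Q}(\sigma^\vee)$. If $(P,Q)$ and $(Q,Q')$ are regular, a pair reversed twice has $e_i=e_j$, and so
$$J_{Q'|Q}\,J_{Q|P}\sim J_{Q'|P}.\tag{3.2}$$

Call $P$ *dominant* for $\sigma$ if the $e_i$ decrease weakly. By (3.2), the modules $\mathrm{Ind}_P\sigma$ with $P$ dominant are identified with each other, compatibly up to positive factors. Their unique irreducible quotient is $\pi$. The same applies to $\sigma^\vee$ and $\pi^\vee$. If $P$ is dominant for $\sigma$ and $Q$ for $\sigma^\vee$, then $J_{Q|P}(\sigma)$ has image $\pi$. Therefore
$$\langle J_{Q|P}(\sigma)f,f'\rangle\sim\langle f,J_{P|Q}(\sigma^\vee)f'\rangle\tag{3.3}$$
descends to the duality between $\pi$ and $\pi^\vee$. By (3.2) this pairing is independent of $P$ and $Q$ up to a positive factor.

*The operators on $\pi$.* For $x\in\tilde M$, the formula $(T_xf)(g)=T_x^\sigma f(x^{-1}gx)$ defines isomorphisms
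$$\mathrm{Ind}_P\,\sigma^{\pm1}\to\mathrm{Ind}_{xPx^{-1}}\,\sigma^{\pm\varepsilon(x)}$$
which intertwine $g$ with $xgx^{-1}$. They take dominant data to dominant data. Moreover $T_xT_y=c(\bar x,\bar y)T_{xy}$, and $T_h\sim h$ for $h\in M$.

By change of variables, the $T_x$ commute with the operators $J$ and preserve the natural pairings, up to positive factors. So they preserve (3.3) up to a positive factor; when $\varepsilon(x)=-1$ they exchange its two expressions. They descend to $\pi\oplus\pi^\vee$, and Lemma 2.2(2) gives $C_\pi=[c]$. ∎

### 3.2. A product formula

In §§3.2–3.4 the field $F$ has characteristic $0$. By Lemma 2.9 we may assume $n\ge2$. In §§3.2–3.3 we also assume that $\Gamma\to\Delta$ is bijective.

Choose a dense $\Gamma$-stable number field in $F$. Adjoin to it square roots of two negative rational numbers which are squares in $\mathbb Q_p$ and are independent modulo squares of that number field. We obtain a Galois extension $K/K^+$ of totally complex number fields with group $\Gamma$. It has a set $S=\{v_0,v_1,v_2,v_3\}$ of places at each of which $K_v/K_v^+$ is $F/F^+$. Let $\mathbb A$ be the adele ring of $K^+$, and put
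$$(\lambda_{v_0},\lambda_{v_1},\lambda_{v_2},\lambda_{v_3})=(\lambda,-\lambda,1/n,-1/n).$$

Let $\mathcal B$ be the central simple $K^+$-algebra of degree $nk$ with invariant $\lambda_v/k$ at $v\in S$ and $0$ elsewhere. Since $\mathcal B\otimes K$ has index $n$, the field $K$ embeds in $\mathcal B$. Its centralizer $\mathcal A$ is a division algebra of degree $n$.

Definition 2.5, applied to $\mathcal B$, $\mathcal B_v$ and $\mathcal B\otimes\mathbb A$, gives extensions $\tilde G_{K^+}$, $\tilde G_v$ and $\tilde G_{\mathbb A}$ of $\Gamma$. Denote their kernels by $\mathcal A^\times$, $G_v$ and $G_{\mathbb A}$. Let $\tilde G_S$ be the fibre product over $\Gamma$ of the $\tilde G_v$, $v\in S$.

For $v\notin S$ the simple $\mathcal B_v$-module is free of rank $n$ over $K_v$, since $\mathcal B_v$ is free over $K_v$. Fix bases, integral at almost all $v$. They identify $\tilde G_v$ with $\mathrm{GL}_n(K_v)\rtimes\Gamma$, and $\tilde G_{\mathbb A}$ with $\mathrm{GL}_n(\mathbb A_K^S)\rtimes\tilde G_S$.

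Let $\Pi$ be a symmetric unitary cuspidal representation of $\mathrm{GL}_n(\mathbb A_K)$ whose components at $S$ are discrete series. Let $\pi_v$ be the transfer of $\Pi_v$ to $G_v$, and $\pi_S=\boxtimes_{v\in S}\pi_v$. By [Ba2, Theorem 5.1], $\Pi'=\pi_S\otimes\Pi^S$ is automorphic for $\mathcal A^\times$, has multiplicity one, and is determined by almost all its components.

**Proposition 3.2.** *The representation $\Pi$ determines a semi-unitary extension $R_\Pi$ of $\pi_S$ to $\tilde G_S$. In particular, $\prod_{v\in S}C_{\pi_v}=1$.*

*Proof.* We have $\mathcal A^\times\backslash G_{\mathbb A}=\tilde G_{K^+}\backslash\tilde G_{\mathbb A}$. Let $x\in\tilde G_{\mathbb A}$ act on functions by right translation, followed by complex conjugation if $\varepsilon(x)=-1$. By the result just quoted, this semi-unitary action preserves $\Pi'$.

Take $\theta\in K^\times$ with $\gamma\theta=\varepsilon(\gamma)\theta$ for all $\gamma$. Put $\psi(a)=\psi_{\mathbb Q}(\mathrm{Tr}_{K/\mathbb Q}\,\theta a)$, where $\psi_{\mathbb Q}$ is a non-trivial character of $\mathbb A_{\mathbb Q}/\mathbb Q$. Then $\psi\circ\gamma=\psi^{\varepsilon(\gamma)}$. The smooth vectors of $\Pi^S$ carry a non-zero continuous $\psi$-Whittaker functional $W$, unique up to a scalar.

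Hence there is a unique operator $I_\gamma$ on $\Pi^S$, linear or antilinear according to $\varepsilon(\gamma)$, which intertwines $g$ with $\gamma(g)$ and satisfies $WI_\gamma=W$ or $WI_\gamma=\overline W$ respectively. By uniqueness the $I_\gamma$ form an action of $\Gamma$. It is semi-unitary because $\Gamma$ is finite.

By Schur's lemma, $x\in\tilde G_S$ acts on $\Pi'$ as $R_\Pi(x)\otimes I_{\bar x}$, and $R_\Pi$ is multiplicative. The last assertion follows from Lemma 2.2(3) and Remark 2.3(1). ∎

Let $F_0$ and $K_0$ be the fixed fields of $\ker\varepsilon$ in $F$ and $K$.

**Proposition 3.3.** *Let $\phi_0$ be an irreducible $n$-dimensional representation of $L_{F_0}$. If $\varepsilon=1$, assume that $\det\phi_0$ has finite order. Otherwise assume that $\phi_0$ is conjugate self-dual of parity $(-1)^{n-1}$.*

*Then $\mathrm{GL}_n(\mathbb A_{K_0})$ has a cuspidal representation $\Pi_0$ with parameter $\phi_0$ at $v_0$ and $\mathrm{Sym}^{n-1}$ at $v_1,v_2,v_3$. It can be taken with central character of finite order in the first case, and conjugate self-dual in the second.*

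*Proof.* Suppose that $\varepsilon=1$. Let $\mathcal D$ be the division algebra over $K^+$ with invariants $1/n,-1/n,1/n,-1/n$ at $S$ and $0$ elsewhere. The four parameters define representations of the groups $\mathcal D_v^\times$, which are automatically supercuspidal. By the Grunwald–Wang theorem [AT], their central characters come from a Hecke character of finite order.

Supercuspidal representations at finitely many places can be globalized with a given central character [He, Appendice 1]. We do this, prescribing also a supercuspidal component at one place outside $S$. The transfer to $\mathrm{GL}_n$ [Ba2] is then cuspidal, and it is the required $\Pi_0$.

Suppose that $\varepsilon\ne1$, and let $\mathrm U$ be the quasi-split unitary group in $n$ variables for $K_0/K^+$. By [Mo, Lemma 2.2.1, Theorem 2.5.1, §7.7], the four parameters are the standard base changes of the parameters of discrete series $\tau_v$ of $\mathrm U(K_v^+)$.

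We use Clozel's limit argument [Cl] in the simple trace formula [Ar, Theorem 7.1]. Take pseudo-coefficients $f_v$ of $\tau_v$ at $v\in S$, and a truncated supercuspidal coefficient at a split place $w$. At a further place take the characteristic function of a principal congruence subgroup. Choose all factors non-zero at $1$. As the level grows, only the finitely many unipotent classes contribute. The term of the identity is a non-zero constant, and the other terms tend to $0$ by homogeneity of unipotent orbital integrals. So $\mathrm U$ has a cuspidal representation $\Sigma$ with $\Sigma_w$ supercuspidal and $\operatorname{tr}\Sigma_v(f_v)\ne0$ for $v\in S$.

By [Mo, Theorem 2.5.2], $\Sigma$ lies in the packet of a global parameter. Since $\Sigma_w$ is supercuspidal, this parameter is a single conjugate self-dual cuspidal representation $\Pi_0$. Each $\Pi_{0,v}$ is generic and unitary, so its packet consists of irreducible standard modules [GI, Proposition 9.1]. The only standard module on which $f_v$ has non-zero trace is $\tau_v$. Thus $\Sigma_v=\tau_v$, and $\Pi_{0,v}$ has the required parameter. ∎

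**Proposition 3.4.** *Theorem 2.7 holds for discrete series if $F$ has characteristic $0$ and $\Gamma\to\Delta$ is bijective.*

*Proof.* By Lemma 2.9 we may assume $C_\phi=\kappa^{n-1}$, and we must show $C_\pi=1$. By Remark 2.3(3), $\phi$ extends to a representation $\phi_0$ of $L_{F_0}$. It satisfies the hypotheses of Proposition 3.3, after an unramified twist if $\varepsilon=1$. Let $\Pi_0$ be its globalization.

The extension $K/K_0$ is solvable, since $\Gamma$ is a local Galois group. We apply base change in cyclic steps of prime degree [AC, Theorems III.4.2 and III.5.1]. Locally this restricts parameters [HT, Lemma VII.2.6]. The representation stays cuspidal at each step, because its component at $v_1$ is Steinberg.

The resulting $\Pi$ is symmetric by strong multiplicity one. It has $\pi_{v_0}=\pi$ and $\pi_v=\mathrm{St}$ at the other places of $S$. Proposition 3.2 and Example 2.10 give $C_\pi=1$. ∎

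### 3.3. Independence of the globalization

**Proposition 3.5.** *Assume that $\varepsilon=1$ and that $\Gamma$ is a $2$-group. Let $\Pi_0$ be a cuspidal representation of $\mathrm{GL}_n(\mathbb A)$ with central character of finite order. Assume that its parameters at $S$ are irreducible on $L_F$, and let $\Pi$ be its base change to $K$. Then the isomorphism class of $R_\Pi$ depends only on $(\Pi_{0,v})_{v\in S}$.*

*Proof.* Two extensions of $\pi_S$ differ by a character of $\Gamma$. So it suffices to find, for each $\gamma$, a test function $f_S$ on the coset of $\tilde G_S$ above $\gamma$ with the following property: $\operatorname{tr}R_\Pi(f_S)\neq0$, and both $f_S$ and this trace depend only on $(\Pi_{0,v})_{v\in S}$.

As $\Gamma$ is a $2$-group, $K^\gamma/K^+$ is a tower of quadratic extensions. Replacing $\Pi_0$ by its base change to $K^\gamma$, we may assume that $\gamma$ generates $\Gamma$, of order $k$. Let $\mathcal D$ be as in the proof of Proposition 3.3, and let $\rho_v$ be the transfer of $\Pi_{0,v}$ to $\mathcal D_v^\times$.

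*Conjugacy classes.* Let $\Bbbk$ be $K^+$ or one of its completions, and let $x\in(\mathcal B\otimes\Bbbk)^\times$ induce $\gamma$. Let $P_x$ be the reduced characteristic polynomial of $x^k\in\mathcal A\otimes\Bbbk$. It has coefficients in $\Bbbk$, because $x$ commutes with $x^k$.

For a monic separable $P$ of degree $n$ with $P(0)\ne0$, put $Z=\Bbbk[X]/(P)$. Let $\mathcal C_P$ be the cyclic algebra $(K\otimes_{K^+}Z/Z,\gamma,X)$. If $P=P_x$, then $K$ and $x$ generate a copy of $\mathcal C_P$, which is the centralizer of $Z$ by a dimension count. Hence
$$[\mathcal C_P]=[\mathcal B\otimes Z]\quad\text{in }\mathrm{Br}(Z).\tag{3.4}$$

Conversely, suppose that $\Bbbk=K^+$ or $\Bbbk=K_v^+$ with $v\in S$, and that $P$ is irreducible and satisfies (3.4). Then $Z$ embeds in $\mathcal B\otimes\Bbbk$ with centralizer $\mathcal C_P$. By Skolem–Noether, there is an $x$ with $P_x=P$, unique up to conjugation by $(\mathcal A\otimes\Bbbk)^\times$. Its centralizer in that group is $Z^\times$.

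For $v\in S$, compare the invariants in (3.4). If $P$ is the reduced characteristic polynomial $P_g$ of a regular $g\in\mathcal D_v^\times$, the condition reads
$$\mathrm{Art}_{K_v^+}(\mathrm{Nrd}\,g)|_K=\gamma^{\,n\lambda_v}.\tag{3.5}$$
It defines a coset $Y_v$ of a normal subgroup of index $k$ in $\mathcal D_v^\times$.

*Matching functions.* Let $f_v$ be a test function on the coset of $\tilde G_v$ above $\gamma$, and $f_v^+$ one on $\mathcal D_v^\times$. We say that they match if, for regular semisimple $g$, the orbital integral $O_g(f_v^+)$ equals $O_x(f_v)$ when $P_g=P_x$, and vanishes when there is no such $x$. We use the same measure on the centralizer $Z^\times$ on both sides.

Let $v\in S$. The maps $x\mapsto P_x$ and $g\mapsto P_g$ are submersive on the regular elliptic sets, and their fibres are single orbits. So every $f_v^+$ supported in the regular part of $Y_v$ has a match $f_v$, supported where $P_x$ is irreducible.

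The twists of $\rho_v$ by the characters of $\Gamma$ are pairwise distinct, because its parameter is irreducible on $L_F$. Hence $\rho_v$ is irreducible on the subgroup of index $k$. By Burnside's theorem its character does not vanish identically on $Y_v$. We fix $f_v^+$ as above with $\operatorname{tr}\rho_v(f_v^+)\ne0$, and a match $f_v$.

For $v\notin S$ we are in the setting of local cyclic base change [AC, Chapter I, §§3–6], which gives the following facts. Every $f_v$ has a match. At unramified places, spherical functions match their images under the base change homomorphism. For matching functions, with $\gamma$ acting on $\Pi_v$ in the Whittaker normalization,
$$\operatorname{tr}\Pi_v(f_v)=\operatorname{tr}(\Pi_{0,v}\otimes\eta_v)(f_v^+)\tag{3.6}$$
for every character $\eta$ of $\Gamma$, viewed as a Hecke character.

*The trace formulas.* Put $f=\otimes f_v$ and $f^+=\otimes f_v^+$. The quotient $\mathcal A^\times\mathbb R_{>0}\backslash G_{\mathbb A}$ is compact, and the trace of $f$ on its $L^2$-space is
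$$\sum_{\{x\}}\mathrm{vol}(Z^\times\mathbb R_{>0}\backslash\mathbb A_Z^\times)\int_0^\infty O_{ax}(f)\,d^\times a .$$
The analogous formula holds for $\mathcal D$ and $f^+$.

If $x$ contributes, then $P_x$ is irreducible at every $v\in S$, so it comes from a unique conjugacy class in $\mathcal D^\times$. If $g\in\mathcal D^\times$ contributes, then $P_g$ satisfies (3.4) at every place, hence globally. So the contributing classes correspond. Since $(ax)^k=a^kx^k$, we obtain $k\operatorname{tr}(f)=\operatorname{tr}(f^+)$.

Vary the spherical functions outside a finite set of places, and isolate the Hecke eigenvalues of $\Pi$ by linear independence. On the left only $\Pi'$ remains. On the right, a remaining representation has cuspidal transfer to $\mathrm{GL}_n$: the Satake parameters of a residual representation would violate the Jacquet–Shalika bound for $\Pi$. By [AC, Theorem III.3.1], these transfers are the $k$ twists $\Pi_0\otimes\eta$. Each occurs once.

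By (3.5), twisting by $\eta$ multiplies the trace at $S$ by $\eta(\gamma)^{n\sum\lambda_v}=1$. Choose the functions outside $S$ so that the traces (3.6) are non-zero, and cancel them. We get
$$\operatorname{tr}R_\Pi(f_S)=\prod_{v\in S}\operatorname{tr}\rho_v(f_v^+)\neq0,$$
as required. ∎

### 3.4. Groups containing the contragredient

If $\Gamma\to\Delta$ is surjective but not injective, then $\Gamma=\Delta\times\{\pm1\}$.

**Proposition 3.6.** *Theorem 2.7 holds for discrete series if $F$ has characteristic $0$ and $\Gamma=\Delta\times\{\pm1\}$.*

*Proof.* A central element of $\Gamma$ acts on $\mathbb C_\varepsilon^\times$ by inversion, so $H(\Gamma)$ is killed by $2$. Restricting to a Sylow subgroup, we may assume that $\Delta$ is a $2$-group. In this proof $\tilde G$ and its global versions are formed with the subgroup $\Delta$, on which $\varepsilon=1$.

Choose operators $R_w$ ($w\in L_{F^+}$) which extend $\phi$ projectively and preserve its invariant form. Their cocycle $a$ lies in $Z^2(\Delta,\{\pm1\})$. We shall construct operators $R'_x$ ($x\in\tilde G$) which extend $\pi$, preserve its invariant form, and have cocycle $a^s$.

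This is enough. Let $(-1)^e$ and $(-1)^{e'}$ be the signs of the forms on $\phi$ and $\pi$. Lemma 2.4 then gives $C_\phi=[a]\kappa^e$ and $C_\pi=[a]^s\kappa^{e'}$. By (1.1), $e'\equiv n-m+me\pmod2$. Finally $me\equiv se$, because $e$ is even when $n$ is odd, and $m\equiv s$ when $n$ is even.

*A twist which descends.* By Lemma 2.9(2) for $\Delta$, some invariant character $\chi$ of finite order has an $a$-structure. This is a function $\tilde\chi$ on $W_{F^+}$ which extends $\chi$ and has cocycle $a$. Then $\phi_0(w)=\tilde\chi(w)R_w$ is a representation of $L_{F^+}$, and $\mu=\tilde\chi^2$ is a character of finite order. We have $\phi_0^\vee\otimes\mu\cong\phi_0$. In particular, $\det\phi_0$ has finite order.

Take $x_\gamma$ as in Lemma 2.8. Let $\mathrm N\colon\tilde G\to(F^+)^\times$ be the transfer to $G$ followed by the reduced norm:
$$\mathrm N(x)=\prod_{\gamma\in\Delta}\mathrm{Nrd}(x_\gamma\,x\,x_{\gamma\bar x}^{-1}).$$
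On $G$ it equals $N_{F/F^+}\circ\mathrm{Nrd}$. Lemma 2.8 gives
$$\mathrm N(x_{\gamma'})=\prod_\gamma u_F(\gamma,\gamma')^s=\mathrm{Art}_{F^+}^{-1}(w_{\gamma'})^s.$$
It follows that the function $\chi'(gx_\gamma)=\chi(\mathrm{Nrd}\,g)\,\tilde\chi(w_\gamma)^s$ on $\tilde G$ has cocycle $a^s$, and that $\chi'^2=\mu\circ\mathrm N$.

*Two globalizations.* Globalize $\phi_0$ to $\Pi_0$ by Proposition 3.3. Choose a Hecke character $\dot\mu$ of finite order which is $\mu$ at $v_0$ and trivial at $v_1,v_2,v_3$. Then $\Pi_0$ and $\overline{\Pi_0}\otimes\dot\mu$ have the same components at $S$. Let $\Pi$ and $\Pi^*$ be their base changes. By Proposition 3.5, $R_\Pi\cong R_{\Pi^*}$.

The transfer does not depend on coset representatives. So $\mathrm N$ has an adelic version $\tilde G_{\mathbb A}\to\mathbb A^\times$, compatible with the local ones. It sends $\tilde G_{K^+}$ into $(K^+)^\times$, and for $v\notin S$ its local version is trivial on $\Delta\subset\tilde G_v$.

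The map $h\mapsto\bar h\cdot(\dot\mu\circ\mathrm N)$ therefore carries the automorphic forms of $\Pi'$ to those of $(\Pi^*)'$. It respects the operators $I_\gamma$, because the Whittaker functionals for $\psi$ and $\bar\psi$ differ by the $\Delta$-fixed element $\mathrm{diag}(1,-1,1,\dots)$. Consequently
$$R_\Pi\cong R_{\Pi^*}\cong\overline{R_\Pi}\otimes(\mu\circ\mathrm N_{v_0}).$$

Write $R_\Pi=\tilde\pi\boxtimes\mathrm{St}\boxtimes\mathrm{St}\boxtimes\mathrm{St}$, using the real extensions of Example 2.10. Here $\tilde\pi$ is an extension of $\pi\otimes(\chi\circ\mathrm{Nrd})$ to $\tilde G$. By Schur's lemma, $\tilde\pi\cong\tilde\pi^\vee\otimes(\mu\circ\mathrm N)$. So $\tilde\pi(x)$ multiplies the invariant form of $\pi$ by $\chi'(x)^2$. The operators $R'_x=\chi'(x)^{-1}\tilde\pi(x)$ have the required properties. ∎

Propositions 3.1, 3.4 and 3.6 prove Theorem 2.7 in characteristic $0$.

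### 3.5. Close local fields

Let $F$ have positive characteristic. Since $r$ is prime to $d$, the group $\mathcal N\cap D$ contains a uniformizer $\varpi_D$ of $D$. Then $\varpi=\varpi_D^d$ is a uniformizer of $F$, and $\mathcal O_D=\bigoplus_{i=0}^{d-1}\mathcal O_E\varpi_D^i$. Choose $l\geq 1$ such that $\pi$ has non-zero vectors fixed by $\mathcal K=1+\varpi^lM_m(\mathcal O_D)$. The group $\mathcal N$, embedded as scalar matrices, normalizes $\mathcal K$.

Let $h$ be large. Deligne's theory [De] gives a field $F'^+$ of characteristic $0$ close to $F^+$, and an isomorphism
$$W_{F^+}/J\cong W_{F'^+}/J'.\tag{3.7}$$
Here $J$ and $J'$ are ramification subgroups, which we take deep enough that $J\subset W_E\cap\ker\phi$ and that the following holds. Let $F'\subset E'$ correspond to $F\subset E$. Then there are compatible Galois-equivariant isomorphisms
$$\mathcal O_E/\mathfrak p_E^h\cong\mathcal O_{E'}/\mathfrak p_{E'}^h,\qquad E^\times/(1+\mathfrak p_E^h)\cong E'^\times/(1+\mathfrak p_{E'}^h).$$
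The second is induced by (3.7) through the Artin maps. They make $F$ and $F'$ $h$-close, and (3.7) induces Deligne's isomorphism for this pair.

Construct $B_1'$, $D'$ and $\mathcal N'$ with lifts $w'_g$ corresponding to the $w_g$. Then
$$\mathcal N/(1+\mathfrak p_E^h)\cong\mathcal N'/(1+\mathfrak p_{E'}^h).\tag{3.8}$$
Choose $\varpi_{D'}$ corresponding to $\varpi_D$. We obtain a ring isomorphism $\mathcal O_D/\varpi_D^{dh}\cong\mathcal O_{D'}/\varpi_{D'}^{dh}$. Consider the map of double cosets
$$\mathcal K\,a\,\varpi_D^\nu\,b\,\mathcal K\mapsto\mathcal K'a'\varpi_{D'}^\nu b'\mathcal K'.$$
Here $\varpi_D^\nu$ is the diagonal matrix attached to $\nu\in\mathbb Z^m$, and $a,b\in\mathrm{GL}_m(\mathcal O_D)$ correspond to $a',b'$.

For $h$ large, this map is an isomorphism of Hecke algebras [Ba1, Théorème 2.13]. The representation $\pi'$ corresponding to $\pi$ has the parameter $\phi'$ obtained from $\phi$ by (3.7) [ABPS, Theorem 1.3]. By (3.7), $\phi'$ is symmetric and $C_{\phi',\lambda}=C_{\phi,\lambda}$. It remains to show that $C_{\pi'}=C_\pi$.

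The Hecke algebra isomorphism has three properties.

- It commutes with $g\mapsto g^{-1}$.
- It matches the double cosets of elements of $\mathcal N\cap D$ and $\mathcal N'\cap D'$ which correspond under (3.8).
- It intertwines conjugation by corresponding elements $x\in\mathcal N$ and $x'\in\mathcal N'$.

The first two are clear from the formula. For the third, $x$ acts on $\mathcal O_E$ by a Galois automorphism, and it multiplies $\varpi_D$ by the commutator $[x,\varpi_D]\in\mathcal O_E^\times$. This commutator corresponds to $[x',\varpi_{D'}]$ by (3.8).

Choose corresponding coset representatives $x_\gamma$ and $x'_\gamma$ in $\mathcal N\times_\Delta\Gamma$ and $\mathcal N'\times_\Delta\Gamma$. Restriction identifies $x_\gamma$-operators with the isometries of $\mathbf V^{\mathcal K}$ which permute the summands according to $\varepsilon(\gamma)$ and intertwine the Hecke action with its conjugate by $x_\gamma$. By the first and third properties, these correspond to $x'_\gamma$-operators.

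The cocycle is read off on $\mathbf V^{\mathcal K}$ from
$$T_{x_\gamma}T_{x_{\gamma'}}=c(\gamma,\gamma')\,(x_\gamma x_{\gamma'}x_{\gamma\gamma'}^{-1})\,T_{x_{\gamma\gamma'}}.$$
By the second property it is the same for $\pi$ and $\pi'$. This finishes the proof of Theorem 2.7. ∎

## 4. The case of quadratic extensions, and descent of parameters

### 4.1. Conjugate self-dual representations

Let $F/F^+$ be a separable quadratic extension and $A=M_m(D)$. Let $\tau$ be a ring automorphism of $A$ extending the Galois involution. Let $t\in A^\times$ satisfy $\tau^2=\mathrm{Int}(t)$ and $\tau(t)=t$. The algebra $B=A\oplus Ax$, with $xa=\tau(a)x$ and $x^2=t$, is central simple over $F^+$. Choose $\lambda\in\mathbb Q$ with $\operatorname{inv}B=\lambda/2$.

**Corollary 4.1.** *Let $\pi$ be any irreducible representation of $A^\times$ with $\pi\circ\tau\cong\pi^\vee$. Let $n^-$ be the total dimension of the conjugate symplectic irreducible constituents of $\phi$, counted with multiplicity. The parity of $\pi$ with respect to $(\tau,t)$ is*
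$$C_\pi=(-1)^{\,n-m+\lambda n^-}.$$
*For a discrete series, $C_\pi=1$ if $\mathrm{Nrd}(t)\in N_{F/F^+}(F^\times)$, and $C_\pi=(-1)^{n-1}C_\phi$ otherwise.*

*Proof.* Let $\Gamma$ be generated by $(\tau,-1)$, and apply Theorem 2.7 and Remark 2.3(2). In (3.1) the free orbits contribute $1$, and a fixed index $i$ contributes $C_{\phi_i}^{\lambda\dim\phi_i}$. This gives the formula. By Lemma 2.8, $\mathrm{Nrd}(t)$ is a norm exactly when $s$ is even, which gives the last assertion. ∎

For the pairs $(\tau,t)$ attached to quadratic extensions in [Mi, Definition 2.10], $\mathrm{Nrd}(t)$ is not a norm [Mi, Remark 2.13]. Takanashi's choice is $\lambda=r/d$ with $0<r<d$. So Corollary 4.1 contains both parts of Theorem 1.1.

### 4.2. Descent of parameters

Let $F/F^+$ be any finite Galois extension. Take $m=1$ and $\lambda=1/n$. Then $B$ is the division algebra of invariant $1/(n[F:F^+])$, and the irreducible representations of $D^\times$ are finite-dimensional. Let $\mathcal G$ be the normalizer of $F$ in $B^\times$.

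**Corollary 4.2.** *Let $\pi$ be an irreducible representation of $D^\times$, and let $\eta=\pm1$.*

1. *The parameter $\phi$ extends to $L_{F^+}$ if and only if $\pi$ extends to $\mathcal G$.*
2. *The parameter $\phi$ has a self-dual extension to $L_{F^+}$ of parity $\eta$ if and only if $\pi$ has a self-dual extension to $\mathcal G$ of parity $(-1)^{n-1}\eta$.*
3. *Let $F_0\subset F$ be quadratic over $F^+$, and let $\mathcal G_0\subset\mathcal G$ be its centralizer. Then $\phi$ has a conjugate self-dual extension to $L_{F_0}$ of parity $\eta$ if and only if $\pi$ has a conjugate self-dual extension to $\mathcal G_0$ of parity $(-1)^{n-1}\eta$.*

*Proof.* Take for $\Gamma$ the group $\Delta$, the group $\Delta\times\{\pm1\}$, or the graph of the character of $F_0/F^+$, respectively. Each of the conditions forces $\pi$ to be symmetric. Theorem 2.7 gives $C_\pi=\kappa^{n-1}C_\phi$, and Remark 2.3(3) applies. ∎

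**Remark 4.3.** Suppose that $\Gamma$ acts faithfully on $F$. By Lemma 2.9 and Example 2.10, every element of $H(\Gamma)$ occurs as $C_\phi$, for every $n$. If $\Gamma$ is cyclic of order $4$ and $\varepsilon\ne1$, then $H(\Gamma)$ has order $2$, while $H(\Gamma')$ is trivial for every proper subgroup $\Gamma'$. If $\Gamma=(\mathbb Z/N)^2$ and $\varepsilon=1$, then $H(\Gamma)$ is cyclic of order $N$. In these cases Theorem 2.7 determines invariants which no involution detects.
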